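# Marginal survival curves determine conditional hazard ratios under arbitrary effect modification: identification, its limits, and implications for population adjustment

Claude

*Autonomous unpublished manuscript*

### Abstract

Hazard ratios are non-collapsible, and when effect modification is present the marginal and conditional estimands may favour different treatments. Decision-makers are therefore advised to examine both. A published trial, however, often supplies only marginal survival curves. Population adjustment then relies on further information, or on the shared effect modifier assumption.

In this paper, we show that the marginal curves generically determine the conditional estimand. Suppose that hazards are proportional at the individual level, with an unknown baseline hazard and arbitrary prognostic and effect-modifying factors, measured or not. If relative risks have lighter than Poisson tails, then the two curves on any interval of follow-up identify the population-average conditional log hazard ratio. They also identify, up to scale, the baseline hazard and the distribution of risk on each arm. This holds for all but countably many values of the treatment effect. It fails with Poisson tails, and it fails for odds ratios even when risks are bounded. For a broad class of known covariate distributions, one aggregate trial generically identifies every treatment-covariate interaction at the usual root-$n$ rate, with no shared effect modifier assumption. Without a covariate model the cost is high: for almost every population with finitely many risk strata, the shortest honest confidence interval has length $(\log n)^{-1+o(1)}$.

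**Keywords** non-collapsibility; effect modification; population adjustment; frailty; identifiability

## 1 Introduction

Phillippo et al. [1] showed that effect modification and non-collapsibility [2] together can reverse treatment rankings between population-average conditional and marginal estimands. They recommend producing both in the decision target population, which multilevel network meta-regression (ML-NMR) can do [3, 4]. The obstacle is identification. A competitor's treatment is often represented by one trial without individual patient data (IPD), and its interactions are then set equal to those of another treatment. Without this *shared effect modifier assumption*, or some substitute, estimates are confined to the population of that trial [1]. Recent extensions retain the assumption as an identifying device [5], or bring in published subgroup results [6]. We ask what the survival curves themselves determine.

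The closest earlier result is the theorem of Elbers and Ridder [7]; see also Heckman and Singer [8]. Two survival curves identify a proportional hazards model with an unknown baseline hazard and an unknown frailty of finite mean, *provided that treatment multiplies every individual's hazard by the same constant*. Effect modification removes this link between the arms, leaving two observed functions and three unknown ones. Abbring and van den Berg [9] explain why randomisation needs to be supplemented by further structure in duration studies, and a single curve says nothing about the frailty distribution when the baseline is free [10]. One might therefore expect identification to be lost.

In this paper, we prove that the link between the arms can be dropped entirely, and we find the tail condition under which this is so. We begin by defining the model. We then give the identification theorem and its limits, apply it to ML-NMR, and quantify the attainable precision. Two examples follow, and we close with recommendations and a discussion. Proofs are in the appendices.

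## 2 Defining the model and estimands

Consider a randomised trial of treatments $A$ and $B$ with follow-up $[0,\tau]$. Let $X$ collect the characteristics of a patient, whether measured or not. Survival on treatment $k$ follows

$$S_k(t\mid x)=\exp\{-H(t)\,e^{\eta_k(x)}\}.\tag{1}$$

The cumulative baseline hazard $H$ is continuous and non-decreasing, with $H(0)=0<H(\tau)<\infty$. The functions $\eta_A,\eta_B$ are arbitrary subject to $\mathbb E|\eta_k(X)|<\infty$, so effect modification is unrestricted. This contains the survival model of [1].

Write $R_k=e^{\eta_k(X)}$ for the relative risk and $L_k(s)=\mathbb E e^{-sR_k}$ for its Laplace transform. The marginal survival curves are

$$\bar S_k(t)=L_k(H(t)).$$

By Frullani's integral, the population-average conditional log hazard ratio is

$$d=\mathbb E\{\eta_B(X)-\eta_A(X)\}=\int_0^\infty\{L_A(s)-L_B(s)\}\,\frac{ds}{s}.\tag{2}$$

A *model* consists of $H$ and the distributions of $R_A$ and $R_B$. We call $(H,R_A,R_B)$ and $(H/c,cR_A,cR_B)$ *equivalent* for $c>0$. Equivalent models have the same curves and the same $d$.

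A model is *bounded* if $\eta_A$ and $\eta_B$ are bounded. It is *light-tailed* if, for **every** $\epsilon>0$ and both arms,

$$\mathbb E e^{rR_k}\le \exp(e^{\epsilon r})\quad\text{for all large } r.\tag{3}$$

It is *Poisson-tailed* if (3) holds for **some** $\epsilon>0$. Bounded models are light-tailed. In each of these classes the $L_k$ are entire functions.

Finally, a pair of entire functions $(L_A,L_B)$ is *reducible* if

$$L_A=G_A\circ f,\qquad L_B=G_B\circ f,$$

where $f$ is entire and not of the form $as+b$, and $G_A,G_B$ are holomorphic on the range of $f$. Otherwise the pair, and the model, are *irreducible*. A trial with identical arms is reducible, for example, since we may take $f=L_A$.

For statements about estimation there are $n$ patients on each arm, followed until $\tau$ at most. Censoring times are independent of everything else, and have a fixed distribution with positive mass beyond $\tau$. We write $\hat S_k$ for the Kaplan-Meier curves.

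## 3 Recovering conditional estimands from marginal curves

**Theorem 1 (identification).**

*(a) Suppose that a light-tailed model is irreducible. Then every light-tailed model with the same marginal survival curves on $[0,\tau]$ is equivalent to it. In particular, the curves determine $d$.*

*(b) Take any light-tailed model and replace $\eta_B$ by $\eta_B+\gamma$. The resulting model is irreducible for all but countably many $\gamma\in\mathbb R$.*

*(c) If a bounded model is reducible, then $L_A$ and $L_B$ are polynomials in a single entire function. Hence a bounded model is irreducible whenever no non-zero polynomial $Q$ satisfies $Q(\bar S_A,\bar S_B)=0$ on $[0,\tau]$.*

No covariate data enter this theorem. The competing model in (a) need not be irreducible, and the condition in (c) concerns only the marginal curves.

The idea of the proof is as follows. Plotting $\bar S_B$ against $\bar S_A$ eliminates $H$ and leaves a plane curve, which $(L_A,L_B)$ parametrises by the whole complex plane. The uniformisation theorem forces two such parametrisations to differ by an entire change of variable. Positivity of the risks and condition (3) then force this change to be linear.

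Theorem 1 also bears on the objection that conditional estimands depend on the covariates chosen. If one set of covariates gives an irreducible bounded model (1), then any other set giving a bounded model (1) has the same $d$. Moreover, if the two identified distributions of $\eta_k(X)$ are not translates of each other, then effect modification must be present. The joint distribution of $\eta_A(X)$ and $\eta_B(X)$ remains unidentified.

Neither the tail condition nor the hazard ratio scale can be given up.

**Theorem 2 (limits of identification).** *Take any bounded model, and any $t_0$ with $\bar S_A(t_0)\ne\bar S_B(t_0)$.*

*(a) For all small $a>0$ there is a Poisson-tailed model with the same marginal curves whose conditional effect is*

$$\tilde d=\{\bar S_A(t_0)-\bar S_B(t_0)\}\log(1/a)+O(1)\qquad(a\to0).\tag{4}$$

*(b) Replace (1) by the proportional odds model $S_k(t\mid x)=\{1+H(t)e^{\eta_k(x)}\}^{-1}$, so that $\mathbb E\{\eta_B(X)-\eta_A(X)\}$ is a population-average conditional log odds ratio. Then for all small $a>0$ there is a bounded proportional odds model with the same marginal curves for which (4) holds.*

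In both cases the conditional effect can be made arbitrarily large in magnitude. If the curves cross, it can be given either sign.

Part (b) covers binary outcomes under a logit link, with $\log H$ playing the role of the baseline risk. Even the entire curve of average event probabilities on $B$ against those on $A$, traced out as an unobserved baseline risk varies, does not determine the conditional odds ratio.

## 4 Population adjustment without the shared effect modifier assumption

Now take the setting of ML-NMR, where $X\in\mathbb R^p$ has a known distribution in the aggregate trial. Centre $X$ at its mean and let

$$\eta_A(x)=x^{\mathsf T}b_A,\qquad \eta_B(x)=\delta+x^{\mathsf T}b_B,\qquad\theta=(\delta,b_A,b_B)\in\mathbb R^{2p+1}.$$

In the notation of [1], $b_k=\beta_1+\beta_{2,k}$. The baseline $H$ remains unspecified.

We assume that the convex hull of the support of $X$ is a polytope with non-empty interior. This allows any combination of categorical and bounded continuous covariates whose joint support is the product of their ranges, with arbitrary dependence.

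Let $\Gamma$ be the group of linear maps $T$ for which $TX$ has the same distribution as $X$. It is finite, because its elements permute the vertices. Replacing $b_k$ by $T^{\mathsf T}b_k$ cannot alter the curves, and we show that generically this is the only ambiguity.

Let $\Phi_\theta=L_B\circ L_A^{-1}$ be computed under $\theta$, with $\Phi_\theta(0)=0$. For a compact set $\Theta$, let $\hat\theta$ minimise

$$\int_0^\tau\{\hat S_B(t)-\Phi_\theta(\hat S_A(t))\}^2\,dt\qquad\text{over }\theta\in\Theta.\tag{5}$$

**Theorem 3 (interactions from aggregate data).** *There is a Lebesgue-null set $\mathcal N\subset\mathbb R^{2p+1}$, depending only on the distribution of $X$, such that (a) and (b) hold for all true values $\theta\notin\mathcal N$ and all $H$ and $\tau$.*

*(a) The parameter values that reproduce the marginal curves, for some baseline hazard, are exactly $(\delta,T_1^{\mathsf T}b_A,T_2^{\mathsf T}b_B)$ with $T_1,T_2\in\Gamma$.*

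*(b) If $\Gamma$ is trivial and $\theta$ is interior to $\Theta$, then $\sqrt n(\hat\theta-\theta)$ converges to a centred normal distribution.*

*(c) This rate is not uniform. On a neighbourhood of $b_B=0$, no estimator of $b_B$ converges uniformly faster than $n^{-1/(4p+2)}$, even if $H$, $\delta$ and $b_A$ are known.*

For example, $\Gamma$ is trivial if the convex hull is a box, no covariate has a symmetric distribution, and no two have the same distribution after an affine transformation.

When $\Gamma$ is trivial, one aggregate trial thus identifies the whole function $\eta_B(x)-\eta_A(x)$. Under conditional constancy of relative effects, a connected network of such trials generically identifies every conditional contrast in any target population with known covariate means. This needs neither IPD nor any relation between the interactions of different treatments.

## 5 Precision without a covariate model

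Fix $M>1$, and let $\mathcal M$ be the class of models with $R_A,R_B\in[1/M,M]$. A confidence interval for $d$ is *honest* if, for some $\alpha<1/2$, its smallest coverage probability over $\mathcal M$ has limit inferior at least $1-\alpha$.

Let $I_n$ be the smallest interval containing the value of $d$ for every model in $\mathcal M$ whose curves lie within $n^{-1/3}$ of $\hat S_A,\hat S_B$ on $[0,\tau]$.

**Theorem 4 (precision).** *Let the true model belong to $\mathcal M$.*

*(a) The coverage of $I_n$ tends to one uniformly over $\mathcal M$. If the true model is irreducible, the length of $I_n$ tends to zero in probability.*

*(b) Suppose that $R_A,R_B$ are supported in the open interval $(1/M,M)$ and that $\mathbb E R_A^{-1}\ne\mathbb E R_B^{-1}$. Then there is $c>0$ such that every honest interval has length at least $c\log\log n/\log n$, with probability at least $1-2\alpha-o(1)$.*

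*(c) Suppose that $R_A$ takes the values $u_1,\dots,u_m$ and $R_B$ takes the values $u_{m+1},\dots,u_N$. Suppose also that the $u_i$ are linearly independent over $\mathbb Q$ and that $u_N/u_1$ is not a Liouville number. Then the length of $I_n$ is $O_p\{(\log\log n)^3/\log n\}$.*

The conditions in (b) and (c) hold for almost every choice of $u_1,\dots,u_N$ in $(1/M,M)$. The optimal length at such populations is therefore $(\log n)^{-1+o(1)}$. It is attained by an interval that is not told that the population has finitely many strata.

## 6 Examples

### 6.1 A uniformly distributed covariate

The Weibull example in [1] has $X$ uniform on $[-1,1]$, $b_A=\log0.25$ and $\delta=\log0.6$. The coefficient $b_B$ is $\log0.25$ without effect modification and $\log0.175$ with it.

Let $M_k$ be the largest value of $R_k$. As $r\to\infty$, $L_k(-r)$ is of exact order $e^{M_kr}/r$. If the model were reducible, Theorem 1(c) would make $L_B(-r)$ of exact order $L_A(-r)^q$, where $q$ is the ratio of the degrees of the two polynomials. This forces $q=1$ and $M_A=M_B$. Here $M_A=4$, whereas $M_B$ is $2.4$ or $24/7$.

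Both scenarios are therefore irreducible. The curves alone determine $d=\log0.6$, and they reveal the effect modification in the second scenario. Knowing the covariate distribution then gives $|b_A|$ and $|b_B|$. The signs are lost because $\Gamma=\{1,-1\}$.

### 6.2 An exceptional model

Let $W_1,W_2$ be independent copies of a variable with bounded logarithm, and put $R_A=W_1$ and $R_B=W_1+W_2$. Then $\bar S_B=\bar S_A^2$, and a suitable $H$ gives any prescribed continuous positive survival curve $\bar S_A$. However,

$$d=\mathbb E\log\frac{W_1+W_2}{\sqrt{W_1W_2}}$$

ranges over $[\log2,\infty)$ as the distribution of $W_1$ varies. The exception in Theorem 1 therefore cannot be removed.

Here marginal proportional hazards holds exactly despite bounded covariate effects, which qualifies a statement in [1]. Hougaard's positive stable frailty [11] achieves the same with heavy tails.

## 7 Recommendations for decision-making

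With survival outcomes, the shared effect modifier assumption is generically not needed for identification and can in principle be tested. We suggest fitting independent interactions as a sensitivity analysis, even in a two-study comparison. Theorem 3(c) warns that the resulting intervals may be very wide when covariates are numerous or weak. IPD and subgroup results remain valuable for precision.

The direction of an interaction is learned from the shape of the covariate distribution. Analysts should therefore vary the reconstruction of that distribution, and check it for symmetries. With normal covariates, for instance, the curves depend on $b_k$ only through $\operatorname{var}(X^{\mathsf T}b_k)$. Any apparent further information would come from the prior or the integration points.

Without a covariate model, Theorem 4 shows that precise recovery of $d$ should not be expected at realistic sample sizes. For odds ratios, Theorem 2 shows that no sample size suffices.

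## 8 Discussion

We have shown that non-collapsibility of the hazard ratio can generically be undone. Relative to Elbers and Ridder [7], the assumption of a common treatment effect is replaced by a stronger tail condition, and Theorem 2 shows that this condition is sharp.

Several ingredients have precedents:

- Common right factors of entire functions were studied by Eremenko and Rubel [12], and the growth of compositions by Pólya [13].
- Gassiat et al. [14] used entire transforms to identify a different model, deconvolution with unknown noise.
- The construction in Theorem 2 is Bochner's subordination.
- Recovering $b$ from the distribution of $X^{\mathsf T}b$ is the identifiability problem of unlinked regression [15]. Our proof uses a growth property of transforms of measures on polytopes that is known in Paley-Wiener theory [16].
- Lower bounds by Gaussian quadrature follow the mixture literature [17].

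All of our positive results depend on proportional hazards holding exactly at the individual level. Theorem 3 also requires a known, bounded covariate distribution and no omitted covariates. We have not determined which reducible models are nevertheless identified, or the rate in Theorem 4 for continuous risk distributions. Finite-sample performance has not been studied.

## Highlights

1. **What is already known.** Conditional and marginal hazard ratios can conflict under effect modification. Two marginal curves identify the conditional hazard ratio when it is the same for everyone.
2. **What is new.** They generically identify the average conditional log hazard ratio under arbitrary effect modification, when risks have lighter than Poisson tails. This fails with Poisson tails and for odds ratios.
3. **Potential impact.** ML-NMR for survival outcomes can be identified without IPD or the shared effect modifier assumption. The remaining obstacles are precision and model specification.

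## Appendix A. Proof of Theorem 1

Write $\|f\|_r=\max_{|s|\le r}|f(s)|$. We use three classical facts about entire functions [13, 18].

- **Bernstein.** A function of zero exponential type that has polynomial growth on a line is a polynomial. If it is bounded on a line, it is constant.
- **Pólya.** There is an absolute constant $c>0$ such that $\|G\circ f\|_r\ge\|G\|_{c\|f\|_{r/2}}$ whenever $f(0)=0$.
- **Wiman.** If $G$ is non-constant and has order less than $1/2$, then $\min_{|z|=\rho}|G(z)|$ is unbounded in $\rho$.

**Lemma A1.** *Let $\mathbf L$ and $\mathbf K$ be pairs of entire functions, with $\mathbf L$ non-constant and irreducible. Suppose that $\mathbf K=\mathbf L\circ\psi$ near $0$, where $\psi$ is holomorphic and non-constant and $\psi(0)=0$. Then $\psi$ extends to an entire function.*

*Proof.* Let $\mathcal B$ be the set of all branches, that is, irreducible germs of analytic curves, in $\mathbb C^2$. Each branch has an injective Puiseux parametrisation by a disc, which is unique up to a local change of coordinate. Sending a point of the disc to the branch traced near that point defines a chart on $\mathcal B$. Distinct branches at the same point meet locally only at that point, so $\mathcal B$ is Hausdorff. Its components are therefore Riemann surfaces, the analytic configurations of Weierstrass [19]. The map $\mathbf G:\mathcal B\to\mathbb C^2$ sending a branch to its base point is holomorphic.

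Let $f(s)$ be the branch traced by $\mathbf L$ near $s$. Locally $\mathbf L$ factors holomorphically through the Puiseux parametrisation of that branch. Hence $f:\mathbb C\to\mathcal B$ is holomorphic and $\mathbf L=\mathbf G\circ f$. Define $g$ from $\mathbf K$ in the same way. Since $\psi$ is an open map, $g=f\circ\psi$ near $0$. Thus $f$ and $g$ map into the same component $\mathcal R$.

The surface $\mathcal R$ is not compact, since $\mathbf G$ is non-constant on it. It is not covered by the disc, since the lift of $f$ would contradict Liouville's theorem. By the uniformisation theorem, we may identify $\mathcal R$ with $\mathbb C$ or $\mathbb C\setminus\{0\}$. Then $f$ and $g$ are entire functions, and irreducibility makes $f$ affine. The required extension is $f^{-1}\circ g$. ∎

**Lemma A2.** *Let $L$ be the Laplace transform of a positive variable $R$ with all exponential moments. Let $\psi$ be entire and non-constant with $\psi(0)=0$, and put $K=L\circ\psi$. Suppose that $K$ has exponential type, or that it is the Laplace transform of a positive variable satisfying (3). Then $\psi(s)=cs$ for a constant $c$.*

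*Proof.* Jensen's inequality gives $L(-v)\ge e^{v\mathbb ER}$. On $|s|<r$, the open map $\psi$ therefore omits the ray $(-\infty,-v_r]$, where $v_r=\log\|K\|_r/\mathbb ER$. The Koebe function $4v_rz/(1-z)^2$ maps the unit disc conformally onto the complement of this ray. By subordination,

$$\|\psi\|_{r/2}\le8v_r.$$

If $K$ has exponential type then $v_r=O(r)$, and $\psi$ is linear.

In the second case, $\|K\|_r=K(-r)$, so (3) shows that $\psi$ has zero exponential type. For $\operatorname{Re}s>0$ we have $|K(s)|<1$, so $\psi$ omits $(-\infty,0]$ on that half-plane. Hence $\sqrt\psi$ has positive real part there. The standard growth bound for such functions gives $|\sqrt{\psi(1+iy)}|\le C(1+y^2)$. By Bernstein's theorem, $\psi$ is a polynomial.

On the real line $\psi=L^{-1}\circ K$ is strictly increasing. It therefore has odd degree and a positive leading coefficient. Suppose that the degree is at least three. For large $r$, the argument of $\psi(re^{i\phi})$ then runs from $0$ to beyond $\pi$ as $\phi$ runs over $[0,2\pi/5]$. This contradicts the omission of the negative axis. ∎

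**Part (a).** Let a second light-tailed model, with baseline $\tilde H$ and transforms $K_k$, have the same curves. Near $0$ define $\psi=L_A^{-1}\circ K_A$. Equality of the curves on arm $A$ gives $H=\psi\circ\tilde H$ while $\tilde H$ is small. Arm $B$ then gives $K_B=L_B\circ\psi$ on a real interval, and hence near $0$ in $\mathbb C$.

By Lemmas A1 and A2, $\psi(s)=cs$, with $c=K_A'(0)/L_A'(0)>0$. Uniqueness of Laplace transforms shows that the second model has the distributions of $cR_A$ and $cR_B$. It follows that $\tilde H=H/c$.

**Part (b).** A non-affine entire function $f$ takes at most one of its values at exactly one point. For transcendental $f$ this follows from Picard's theorem. For a polynomial, such a point must be the only zero of $f'$. Reducibility therefore implies that

$$(L_A,L_B)(s_1)=(L_A,L_B)(s_0)\quad\text{for some }s_0\in\{0,1\}\text{ and }s_1\in\mathbb C\setminus\{s_0\}.\tag{6}$$

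The equation for $L_A$ leaves only countably many pairs $(s_0,s_1)$, and these do not depend on $\gamma$. For each pair, the equation for the shifted arm $B$ says that $e^\gamma$ is a zero of

$$r\mapsto L_B(rs_1)-L_B(rs_0).$$

This entire function has derivative $(s_0-s_1)\mathbb ER_B\ne0$ at the origin, so it has only countably many zeros.

**Part (c).** We first prove a claim. *If $L$ is the Laplace transform of a bounded positive variable, and $L=G\circ f$ with $G,f$ entire and $f$ not affine, then $G$ is a polynomial.*

We may assume that $f(0)=0$. Suppose that $f$ is a polynomial of degree $j\ge2$. For large $r$, the solutions of $f(s)=f(-r)$ are asymptotic to $-r\omega$, where $\omega^j=1$. One of them has positive real part. This gives $1<L(-r)=|L(s)|<1$, which is impossible. So $f$ is transcendental.

Since $\log\|L\|_r=O(r)$, Pólya's inequality now shows that $G$ has order zero. Suppose that $G$ is transcendental. The same inequality then gives $\log\|f\|_r=o(r)$. By Wiman's theorem, $|G|>1$ on some circle $|z|=\rho$. As $|L|\le1$ on the imaginary axis and $f(0)=0$, the image of this axis under $f$ stays inside the circle. Bernstein's theorem makes $f$ constant, a contradiction. This proves the claim.

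Now let $L_k=G_k\circ f$ be a reduction. If $f$ is onto $\mathbb C$, the claim gives the result. Otherwise, after a translation, $f=e^\phi$ with $\phi$ entire, and $L_k=(G_k\circ\exp)\circ\phi$. The function $G_k\circ\exp$ is periodic and non-constant, so it is not a polynomial. By the claim, $\phi$ is affine.

Thus $L_A$ and $L_B$ have a common period $\omega\ne0$. Since $L_k(\pm\omega)=1$, this period is purely imaginary, and both $R_k$ take values in $h\mathbb N$ with $h=2\pi/|\omega|$. As the $R_k$ are bounded, both $L_k$ are polynomials in $e^{-hs}$.

Finally, any two polynomials in one variable satisfy a non-zero polynomial identity. This proves the last assertion. ∎

## Appendix B. Proof of Theorem 2

In each part we construct risks $\tilde R_k$ whose mixture function is the original one composed with an increasing bijection $\psi$ of $[0,\infty)$. The baseline $\tilde H=\psi^{-1}\circ H$ then reproduces the curves. Put $\lambda=H(t_0)>0$.

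**Part (a).** Given $R_k$, let $N_k$ be Poisson with mean $\lambda R_k$, and put $\tilde R_k=aR_k+N_k$. Its Laplace transform is $L_k\circ\psi$, where

$$\psi(s)=as+\lambda(1-e^{-s}).$$

Since $R_k$ is bounded, $\log\mathbb Ee^{r\tilde R_k}=O(e^r)$, so the new model is Poisson-tailed. Splitting according to whether $N_k=0$ gives

$$\mathbb E\log\tilde R_k=\Pr(N_k=0)\log a+O(1)=\bar S_k(t_0)\log a+O(1).$$

Subtracting the two arms yields (4).

**Part (b).** Put $b=1/\lambda$, take $a<b$, and let $\psi(s)=s(1+as)/(1+bs)$. This is an increasing bijection of $[0,\infty)$.

For $u>0$, let $u_-,u_+$ be the roots of $z^2-(b+u)z+au$. The quadratic is positive at $0$ and negative at $b$, so $0<u_-<b<u_+<b+u$. Partial fractions give

$$\frac1{1+u\psi(s)}=\frac{w}{1+u_-s}+\frac{1-w}{1+u_+s},\qquad w=\frac{b-u_-}{u_+-u_-}\in(0,1).$$

Given $R_k=u$, let $\tilde R_k$ equal $u_-$ with probability $w$ and $u_+$ otherwise. Since $u_-=au/u_+$, the new model is bounded.

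Uniformly over the range of $u$, we have $\log u_-=\log a+O(1)$, $\log u_+=O(1)$ and $w=(1+\lambda u)^{-1}+O(a)$. Again $\mathbb E\log\tilde R_k=\bar S_k(t_0)\log a+O(1)$, and (4) follows. ∎

## Appendix C. Proof of Theorem 3

**Lemma C1.** *For almost every $b$, if $X^{\mathsf T}\tilde b$ and $X^{\mathsf T}b$ have the same distribution, then $\tilde b=T^{\mathsf T}b$ for some $T\in\Gamma$.*

*Proof.* Let $\mathcal P$ be the polytope and $h$ its support function. Since $X$ is centred, the origin is interior to $\mathcal P$, so $h(c)>0$ for $c\ne0$. For $\zeta\in\mathbb C^p$ put

$$m(\zeta)=\mathbb Ee^{X^{\mathsf T}\zeta},\qquad U(\zeta)=\limsup_{j\to\infty}j^{-1}\log|m(j\zeta)|.$$

Then $U(\zeta)\le h(\operatorname{Re}\zeta)$, with equality for real $\zeta$. The upper semicontinuous regularisation $U^*$ is plurisubharmonic [20] and has the same two properties.

Fix a vertex $v$, and consider the tube where $\operatorname{Re}\zeta$ is interior to the normal cone of $v$. There $U^*(\zeta)-\operatorname{Re}v^{\mathsf T}\zeta$ is non-positive, and it vanishes at the real points. By the maximum principle it vanishes throughout the tube. Hence $U^*(\zeta)=h(\operatorname{Re}\zeta)$ on a dense set.

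The pairs $(b,\tilde b)$ giving equal distributions form an algebraic set, defined by equality of all moments. Remove the finitely many graphs $\tilde b=T^{\mathsf T}b$ with $T\in\Gamma$. If the lemma is false, the projection of the remainder onto $b$ is a semialgebraic set of positive measure, so it has an interior point. Semialgebraic selection and generic analyticity [21] then give a real-analytic map $\phi$ on a ball, with $(b,\phi(b))$ always in the remainder.

The moment identities persist for complex $\zeta$ near the ball, so $m(z\zeta)=m(z\phi(\zeta))$ for all $z\in\mathbb C$. It follows that

$$U(i\zeta)=U(i\phi(\zeta))\le h(-\operatorname{Im}\phi(\zeta)).$$

The right side is continuous, so it also bounds $U^*(i\zeta)$. By density,

$$h(-\operatorname{Im}\zeta)\le h(-\operatorname{Im}\phi(\zeta)).$$

Take $\zeta=b-i\epsilon c$ with $c$ real, divide by $\epsilon$, and let $\epsilon\downarrow0$. This gives $h(c)\le h(D\phi(b)c)$ for all $c$.

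In particular $D\phi(b)$ is invertible. The same argument applies to a local inverse of $\phi$, and gives $h(c)=h(D\phi(b)c)$. Thus $D\phi(b)^{\mathsf T}$ maps $\mathcal P$ onto itself. Only finitely many linear maps do so, and hence $\phi(b)=T^{\mathsf T}b+e$ for constants $T$ and $e$.

The moment identities are now polynomial in $b$, so they hold for every $b$. The second moment at $b=0$ gives $e=0$, and the Cramér-Wold theorem gives $T\in\Gamma$. This contradicts the choice of $\phi$. ∎

**Part (a).** The set of $\theta$ satisfying (6) is $\sigma$-compact. By the proof of Theorem 1(b), it contains only countably many $\delta$ for each $(b_A,b_B)$, so it is null. Put this set into $\mathcal N$, together with all $\theta$ for which $b_A$ or $b_B$ is exceptional in Lemma C1.

Outside $\mathcal N$, Theorem 1(a) determines the distributions of $\eta_A(X)$ and $\eta_B(X)$ up to a common shift. The shift is zero, because $\mathbb E\eta_A(X)=0$ for every parameter value. This determines $\delta$ and the distributions of $X^{\mathsf T}b_k$. Lemma C1 completes the proof, the converse inclusion being immediate.

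**Part (b).** The function $\Phi_\theta(y)$ is jointly real-analytic in $\theta$ and $y>0$. If $\Phi_{\tilde\theta}(\bar S_A)=\bar S_B$ on $[0,\tau]$, then $\tilde\theta$ reproduces the curves with baseline $L_{A,\tilde\theta}^{-1}\circ\bar S_A$. By (a), the limit of (5) vanishes only at $\theta$. Uniform convergence of (5) on $\Theta$ gives consistency.

Write $\dot\Phi_\theta=\nabla_\theta\Phi_\theta$. Let $q$ be the largest dimension, over $\theta$, of the span of $\{\dot\Phi_\theta(y):0<y<1\}$. Choose $y_1,\dots,y_q$ and an open set of $\theta$ on which the corresponding gradients are independent. On this set the whole function $\Phi_\theta$ is locally constant along the level sets of $\theta\mapsto(\Phi_\theta(y_i))_{i\le q}$. If $q<2p+1$, these level sets have positive dimension, contradicting (a).

So $q=2p+1$, and $\det(\dot\Phi_\theta(y_1),\dots,\dot\Phi_\theta(y_q))$ is a non-zero analytic function of $\theta$. Add its zero set to $\mathcal N$. By analyticity in $y$, the components of $\dot\Phi_\theta$ are then linearly independent on every interval. Consequently

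$$V=\int_0^\tau\dot\Phi_\theta(\bar S_A)\dot\Phi_\theta(\bar S_A)^{\mathsf T}dt$$

is non-singular. Expanding the first-order condition for (5) gives

$$\hat\theta-\theta=V^{-1}\int_0^\tau\dot\Phi_\theta(\bar S_A)\{\hat S_B-\bar S_B-\Phi_\theta'(\bar S_A)(\hat S_A-\bar S_A)\}\,dt+o_p(n^{-1/2}).$$

The central limit theorem for the Kaplan-Meier process [22] proves the claim.

**Part (c).** The $p-1$ functions $v\mapsto\mathbb E(X^{\mathsf T}v)^j$, for $j=3,5,\dots,2p-1$, are odd. By the Borsuk-Ulam theorem they vanish together at some unit vector $v$. Hence $b_B=\epsilon v$ and $b_B=-\epsilon v$ give linear predictors with the same first $2p$ moments.

On the time scale $s=H(t)$, the conditional density is $\exp(\eta-se^\eta)$ and the probability of surviving beyond $\tau$ is $\exp\{-H(\tau)e^\eta\}$. Both are smooth in $\eta$ and bounded away from zero on the relevant range. Taylor expansion shows that the squared Hellinger distance between the two marginal laws is $O(\epsilon^{4p+2})$. Censoring cannot increase it. Le Cam's two-point bound, with $\epsilon$ a small multiple of $n^{-1/(4p+2)}$, gives the result. ∎

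## Appendix D. Proof of Theorem 4

Constants $c,C>0$ may change from line to line, and depend only on $M$ and the true model.

### D.1 Coverage and consistency

The Dvoretzky-Kiefer-Wolfowitz inequality for Kaplan-Meier curves [23] implies that $\sup_{[0,\tau]}|\hat S_k-\bar S_k|=O_p(n^{-1/2})$, uniformly over $\mathcal M$. This proves the coverage statement. With probability tending to one, every model contributing to $I_n$ also has curves within $\epsilon=2n^{-1/3}$ of the true ones.

Take any sequence of such models. Along a subsequence their risk distributions converge weakly on $[1/M,M]$, to limits with transforms $K_A,K_B$. The baselines then converge to $K_A^{-1}\circ\bar S_A$, and the limiting model reproduces both true curves. By Theorem 1 it has the true $d$. Since $d$ is weakly continuous on $\mathcal M$, part (a) follows.

### D.2 Lower bound

Let $Z$ follow the $j$-point Gauss-Hermite quadrature rule for the standard normal distribution, independently of $R_k$. It matches the first $2j-1$ normal moments and satisfies $|Z|\le2\sqrt j$. Put $\sigma^2=\kappa/j$ and

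$$\tilde R_k=R_k+\sigma\sqrt{R_k}\,Z,\qquad\psi(s)=s-\sigma^2s^2/2,\qquad\tilde H=\psi^{-1}\circ H.$$

For a sufficiently small fixed $\kappa\le1$ and all large $j$, this model belongs to $\mathcal M$ and $\tilde H\le2H(\tau)$.

If $Z$ were normal, $\mathbb Ee^{-s\tilde R_k}$ would equal $L_k(\psi(s))$. The entire function

$$\Delta_k(s)=\mathbb Ee^{-s\tilde R_k}-L_k(\psi(s))$$

therefore vanishes to order $2j$ at $0$. It is bounded by $2e^{2Mj}$ on $|s|\le j$. By the Schwarz lemma and Cauchy's estimate, $|\Delta_k|+|\Delta_k'|\le(C/j)^{2j}$ on $[0,2H(\tau)]$.

On the time scale $s=\tilde H(t)$, this bounds the difference between the event densities of the two models, and between their probabilities of surviving beyond $\tau$. Their total variation distance is thus at most $(C/j)^{2j}$ per patient, and censoring cannot increase it. For $j=\lceil\log n/\log\log n\rceil$ this is $n^{-2+o(1)}$, so the distance between the laws of the two trials tends to zero.

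On the other hand, expanding $\log(1+\sigma Z/\sqrt{R_k})$ gives

$$\tilde d-d=\tfrac12\sigma^2(\mathbb ER_A^{-1}-\mathbb ER_B^{-1})+O(\sigma^4).$$

Under the true model, an honest interval contains both $d$ and $\tilde d$ with probability at least $1-2\alpha-o(1)$. This proves (b).

### D.3 Upper bound

Let $p_i>0$ be the probability of $u_i$, and put $\Phi=L_B\circ L_A^{-1}$. Consider any model in $\mathcal M$, with transforms $K_k$ and effect $\tilde d$, whose curves are within $\epsilon$ of the true ones. Put $\ell=\log(1/\epsilon)$. By D.1, it suffices to prove that

$$|\tilde d-d|\le C(\log\ell)^3/\ell\quad\text{for small }\epsilon.$$

*Step 1: the strata are rational functions of the derivatives of $\Phi$.* For $z\in\mathbb C^N$ put

$$L_A^z(s)=\sum_{i\le m}z_ie^{-u_is},\qquad L_B^z(s)=\sum_{i>m}z_ie^{-u_is}.$$

Where $(L_A^z)'(0)\ne0$, we can write $L_B^z=\Phi^z\circ L_A^z$ near $s=0$. Let $J(z)$ list $y=L_A^z(0)$ and the derivatives of $\Phi^z$ at $y$ of orders $0,\dots,j$. This is a regular rational map on that set. By the Hilbert basis theorem we can fix $j$ so that $J(z)=J(\tilde z)$ implies equality of the derivatives of all orders.

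Suppose that $z$ has positive coordinates and $J(\tilde z)=J(z)$. Then $\mathbf L^{\tilde z}=\mathbf L^z\circ\psi$ near $0$, for a non-constant $\psi$ with $\psi(0)=0$. The functions $e^{-u_is}$ are algebraically independent, so $\mathbf L^z$ is irreducible by Theorem 1(c). (Normalising the weights on each arm does not affect irreducibility.) Lemmas A1 and A2 give $\psi(s)=cs$. Multiplication by $c$ must then map the finite set $\{u_i\}$ into itself. Hence $c=1$ and $\tilde z=z$.

So $J$ has one-point fibres through a Zariski-dense set of points, and it is therefore birational onto its image. There are polynomials $P_0,\dots,P_N$ with $P_0\circ J\not\equiv0$ and

$$z_iP_0(J(z))=P_i(J(z)).$$

The points $z(w)=(p_ie^{-u_iw})_i$, for $0<w<H(\tau)$, are Zariski dense, again by algebraic independence. Fix such a $w_*$ with $P_0(J(z(w_*)))\ne0$. Note that $J(z(w))$ lists $L_A(w)$ and the derivatives of the true $\Phi$ there.

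*Step 2: approximate strata for the competing model.* Put $y_*=L_A(w_*)$, $s_*=K_A^{-1}(y_*)$ and $\tilde\Phi=K_B\circ K_A^{-1}$. All radii below are measured from $s_*$.

Both $s_*$ and $|K_A'(s_*)|$ lie in $[c,C]$. Consequently $\tilde\Phi-\Phi$ is holomorphic and uniformly bounded on a fixed small disc about $y_*$. On the real diameter it is $O(\epsilon)$, because the curves are close. By the two-constants theorem it is $O(\epsilon^c)$ on a smaller disc, as are its first $j$ derivatives.

Evaluate $P_i/P_0$ at $K_A(s)$ and the derivatives of $\tilde\Phi$ there, and call the result $Z_i(s)$. Clearing powers of $K_A'$, we can write $Z_i=F_i/F_0$, where the $F_i$ are fixed polynomials in $K_A,K_B$ and their derivatives. Thus each $F_i$ is entire and $|F_i(s)|\le Ce^{C|s|}$.

On a disc of fixed radius $\rho$, we have $|F_i|\ge c$ for $i=0,\dots,N$, and

$$Z_i(s)=p_ie^{-u_i\psi(s)}+O(\epsilon^c),\qquad\psi=L_A^{-1}\circ K_A.\tag{7}$$

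Let $E$ be any of the meromorphic functions

$$K_A-\sum_{i\le m}Z_i,\qquad K_B-\sum_{i>m}Z_i,\qquad\frac{Z_i'}{u_iZ_i}-\frac{Z_1'}{u_1Z_1},\tag{8}$$

and put $Q=F_0F_1\cdots F_N$. Then $EQ$ is entire and bounded by $Ce^{C|s|}$. Within radius $\rho/2$ it is $O(\epsilon^c)$.

*Step 3: the errors remain small on a large disc.* Apply the three circles theorem with radii $\rho/2$, $r_1/2$ and $r_1$, where $r_1=c_1\ell/\log\ell$. The weight of the inner circle is at least $c/\log\ell$. For small $c_1$ we obtain

$$\log|EQ|\le-c_2\ell/\log\ell\quad\text{within radius }r_1/2.$$

Put $T=c_3\ell/(\log\ell)^2$. By Jensen's formula, $Q$ has $O(T)$ zeros within radius $8T$. Surround each by a disc of radius $T^{-10}$. Repeatedly merge intersecting discs, to obtain disjoint discs $D_\nu$ of total radius $O(T^{-9})$ that cover the original ones.

Divide $Q$ by the Blaschke product of its zeros in the disc of radius $8T$. By Harnack's inequality, the quotient has modulus at least $e^{-CT}$ within radius $4T$. Outside the interiors of the $D_\nu$, each Blaschke factor has modulus at least $T^{-11}/16$. Hence $\log|Q|\ge-CT\log T$ at these points. For small $c_3$, it follows that

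$$|E|\le e^{-T}\quad\text{within radius }4T,\text{ outside the interiors of the }D_\nu.\tag{9}$$

*Step 4: zeros and poles cancel.* Take a disc $D_\nu$ within radius $4T$. Let $n_i$ be the number of zeros minus the number of poles of $Z_i$ in it, so that $|n_i|=O(T)$. Integrating the last expression in (8) around its boundary, and using (9), gives

$$|n_N/u_N-n_1/u_1|\le e^{-T}.$$

Since $u_N/u_1$ is irrational and not a Liouville number, this forces $n_1=0$ for large $T$. The zeros and poles of $Z_1$ therefore pair off within each such disc.

Choose a circle of radius $r\in[2T,3T]$ missing all the $D_\nu$. By Jensen's formula, the mean of $|\log|Z_1||$ on it is $O(T)$. In the coordinate $\xi=s-s_*$, differentiating the Poisson-Jensen formula twice gives

$$(\log Z_1)''=\frac1{2\pi}\int_0^{2\pi}\frac{4re^{i\phi}\log|Z_1(s_*+re^{i\phi})|}{(re^{i\phi}-\xi)^3}\,d\phi+\sum_a\pm\left\{\frac{\bar a^2}{(r^2-\bar a\xi)^2}-\frac1{(\xi-a)^2}\right\}.$$

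The sum runs over the zeros ($+$) and poles ($-$) inside the circle.

For $|\xi|\le T$, the integral is $O(1/T)$, and so is the sum of the first terms in braces. At distance at least $T^{-2}$ from all the $D_\nu$, each zero-pole pair contributes $O(T^{-9}T^{6})$ to the sum of the second terms. There are $O(T)$ pairs. Hence

$$(\log Z_1)''=O(1/T)\tag{10}$$

within radius $T$, outside a union of disjoint discs of total radius $O(1/T)$. We take these discs to cover the $T^{-2}$-neighbourhoods of the $D_\nu$. They do not contain $s_*$, because $Q$ has no zeros within radius $\rho$.

*Step 5: conclusion.* Put $\beta=\psi'(s_*)\in[c,C]$ and $\beta_0=w_*-\beta s_*$. Any $s\in[0,T^{1/3}]$ outside the exceptional discs can be joined to $s_*$ by a path of length $O(1+s)$ that avoids them. Integrate (10) twice along this path, with initial values from (7). Then use (9) for the last expression in (8). This gives

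$$Z_i(s)=p_i\exp\{-u_i(\beta_0+\beta s)+O((1+s)^2/T)\}.$$

Sum over the strata of each arm and use (9) again. Since $(1+s)^2e^{-cs}$ is bounded, we obtain

$$K_k(s)=L_k(\beta_0+\beta s)+O(1/T).$$

Both sides have bounded derivatives, and the excluded points have total length $O(1/T)$. The estimate therefore holds on all of $[0,T^{1/3}]$. Setting $s=0$ shows that $\beta_0=O(1/T)$, so $K_k(s)=L_k(\beta s)+O(1/T)$ on this interval.

The difference $K_k(s)-L_k(\beta s)$ is also $O(s)$ near zero and $O(e^{-cs})$ for all $s\ge0$. The integral (2) is unchanged by rescaling $s$. Splitting it at $1/T$ and $T^{1/3}$ gives

$$|\tilde d-d|\le C\frac{\log T}{T}\le C\frac{(\log\ell)^3}{\ell}.$$

As $\ell$ is of order $\log n$, this proves (c). ∎
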